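\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\a{\alpha}
\def\h{\hbar}
\def\d{\partial}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cth}{cth}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\rf}[1]{(\ref{#1})}

\begin{document}
\begin{center}
{\bf\large Wave function of the hyperbolic Sutherland model at strong coupling.

\smallskip
Quantization of the action--angle map}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We find the strong coupling asymptotics of the scattering wave function of the
hyperbolic Sutherland model for every reduced root system, and prove that the
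spectral transform is a Fourier integral operator quantizing the classical
action--angle map. For $GL(n)$ this map is the Ruijsenaars duality, and the phase
and the amplitude are expressed in closed form through the Lax matrix.
\end{abstract}

\section{Introduction}

{\bf 1.} The hyperbolic Sutherland model is dual to the rational Ruijsenaars model
in two senses. Classically, Ruijsenaars \cite{R} constructed a canonical map under
which the positions of either system become the actions of the other; see also
\cite{FGNR,FK}. In the quantum theory one wave function solves both spectral
problems. Kharchev and Khoroshkin \cite{KK1,KK2} proved this for their
Mellin--Barnes integral; other approaches are due to Chalykh \cite{Ch} and to
van Diejen and Emsiz \cite{DE}.

The second statement is usually called the quantization of the first, on the
ground that the Hamiltonians correspond. Here we prove that the wave function
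itself quantizes the canonical map. We do so for every reduced root system.

{\bf 2.} For two particles the question concerns conical functions with both
parameters large, and the answer is known \cite{Du}. The general shape of the
semiclassical overlap of two integrable systems is described by Reshetikhin
\cite{Re}. Asymptotic solutions of KZ equations are studied in \cite{RV}, and
Brumley and Templier \cite{BT} analysed caustics and large values of Toda wave
functions. Our proof uses Maslov's method \cite{MF}, following the scheme
familiar from scattering by a decaying potential \cite{V}.

That scheme does not apply as it stands. The Sutherland potential is singular
on the walls and does not decay along them. Moreover, the commuting equations
have local solutions which grow exponentially with the coupling. Thus one has to
show that the wave function contains none of these, and to fix its normalization
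uniformly in the coupling. This is done in Propositions \ref{far} and \ref{bound}.

{\bf 3.} Let $R\subset\R^n$ be a reduced crystallographic root system, not
necessarily spanning. Denote by $W$ its Weyl group, by $C$ the open positive
chamber and by $N$ the number of positive roots. Fix $W$-invariant numbers
$c_\a>0$ and consider, as $\h\to0$,
\begin{equation}\label{i1}
H=-\Delta+\sum_{\a>0}\frac{(\a,\a)\,g_\a(g_\a-1)}{\sh^2(\a,x)},\qquad
g_\a=\frac12+\frac{c_\a}{\h}.
\end{equation}
Let $F_\lambda$ be the Heckman--Opdam function of the system $2R$ with
multiplicities $g_\a$. Put $\lambda_\a=(\lambda,\a)/(\a,\a)$,
$\rho=\sum_{\a>0}g_\a\a$ and
$$
{\bf c}(\lambda)=\prod_{\a>0}
\frac{\Gamma(\lambda_\a)\,\Gamma(\rho_\a+g_\a)}
{\Gamma(\lambda_\a+g_\a)\,\Gamma(\rho_\a)},\qquad
\delta(x)=\prod_{\a>0}\big(2\sh(\a,x)\big)^{g_\a}.
$$
The normalized wave function is
\begin{equation}\label{i2}
\Psi_\ell(x)=\frac{\delta(x)F_{i\ell/\h}(x)}{|{\bf c}(i\ell/\h)|},
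\qquad x,\ell\in C.
\end{equation}
For $GL(n)$ and $g>1$ it is, up to a constant factor, the Mellin--Barnes function
of \cite{KK1,KK2} at $\lambda=i\ell/\h$ times the square root of their modified
Sklyanin weight. This identification is proved in \cite{BCDK}.

The classical Hamiltonian on $T^*C=C\times\R^n$ is
$$
h=\frac{|p|^2}{2}+V(x),\qquad
V(x)=\frac12\sum_{\a>0}\frac{(\a,\a)\,c_\a^2}{\sh^2(\a,x)}.
$$
For the trajectory $z(t)=(x(t),p(t))$ starting at $z=(x,p)$ set
\begin{equation}\label{i3}
\begin{split}
\ell(z)&=\lim_{t\to+\infty}p(t),\\
q(z)&=\lim_{t\to+\infty}\big(x(t)-t\ell\big)
-\frac12\sum_{\a>0}\frac{\a}{(\a,\a)}\log\Big(1+\frac{c_\a^2}{\ell_\a^2}\Big),\\
S(z)&=(\ell,q)+2\int_0^\infty V(x(t))\,dt
-\sum_{\a>0}c_\a\arctan\frac{\ell_\a}{c_\a}.
\end{split}
\end{equation}
By Lemma \ref{cl} below, $\kappa(z)=(\ell,-q)$ is a canonical transformation of
$T^*C$, the action--angle map. Let $\Lambda\subset T^*(C\times C)$ be the
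Lagrangian manifold formed by the covectors $(p,q(z))$ at the points $(x,\ell(z))$.

The {\it caustic} is the set of critical values of the proper map
$z\mapsto(x,\ell(z))$. It is a closed subset of $C\times C$ of measure zero.
Finally, let
$$
m(z)=\sum_{t>0}\dim\ker\frac{\d\ell}{\d p}\big(z(t)\big)
$$
be the number of focal points in the future of $z$.

\begin{theorem}\label{T1}
{\rm(a)} The function $\Psi_\ell(x)$ on $C\times C$ is a semiclassical Lagrangian
distribution associated with $\Lambda$. Its principal symbol has modulus
$|d\ell\,dq|^{1/2}$.

{\rm(b)} Locally uniformly outside the caustic,
\begin{equation}\label{i4}
\Psi_\ell(x)=\sum_{p:\ \ell(x,p)=\ell}
\Big|\det\frac{\d\ell}{\d p}\Big|^{-1/2}
\exp\Big(\frac{i}{\h}S(x,p)+\frac{i\pi}{4}\big(2m(x,p)-N\big)\Big)+O(\h).
\end{equation}
The sum has at most $|W|$ terms, and extends to a complete asymptotic expansion.

{\rm(c)} If the sum is empty at some point, then $\Psi_\ell(x)=O(e^{-b/\h})$
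near that point, for some $b>0$.
\end{theorem}

Define the spectral transform of $L^2(C)$ by
$$
(Uf)(\ell)=(2\pi\h)^{-n/2}\int_C\overline{\Psi_\ell(x)}f(x)\,dx,
$$
and let $\Op$ be the semiclassical Weyl quantization compressed to $L^2(C)$.

\begin{theorem}\label{T2}
For every $a\in C_c^\infty(T^*C)$ one has, in the operator norm,
$$
U\Op(a)U^{-1}=\Op(a\circ\kappa^{-1})+O(\h).
$$
\end{theorem}

For $GL(n)$ take $c_\a=1$, so that $\h=(g-\frac12)^{-1}$. Write
$x_{jk}=x_j-x_k$ and $\ell_{jk}=\ell_j-\ell_k$. Introduce the vector
$e=(e^{x_1},\ldots,e^{x_n})^t$ and the Lax matrix
$$
L_{jj}=p_j,\qquad L_{jk}=\frac{i}{\sh x_{jk}}\quad(j\ne k).
$$
Its eigenvalues are $\ell_1(z)>\ldots>\ell_n(z)$. Let $u_1,\ldots,u_n$ be the
corresponding unit eigenvectors.

\begin{theorem}\label{T3}
{\rm(a)} For $GL(n)$ the sum \rf{i4} runs over the real diagonals $p$ for which
$L$ has spectrum $\ell$, and
\begin{gather}
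\frac{\d\ell_j}{\d p_k}=|u_j(k)|^2,\qquad
e^{2q_j}=|u_j^*e|^2\prod_{k\ne j}\Big(1+\frac4{\ell_{jk}^2}\Big)^{-1/2},\label{i5}\\
S=(\ell,q)+\arg\Big(i^N\det\big(e,Le,\ldots,L^{n-1}e\big)\Big).\label{i6}
\end{gather}
The determinant never vanishes. The argument is the continuous branch which tends
to $-\sum_{j<k}\arctan(\ell_{jk}/2)$ along the trajectory.

{\rm(b)} Let $x_0\in C$, and let $\ell$ be the spectrum of $L(x_0,0)$. For every
neighbourhood $B$ of $x_0$ there is $b>0$ such that
$\sup_B|\Psi_\ell|\ge b\,g^{\lfloor n/2\rfloor/6}$ for all large $g$.
\end{theorem}

The variables \rf{i5} are those of \cite{R}. Hence for $GL(n)$ Theorem \ref{T2}
identifies the classical limit of the bispectral transform with the Ruijsenaars
duality. We do not find the exact decay rate in Theorem \ref{T1}(c), and our
estimates are not uniform as $x$ or $\ell$ approaches a wall.

Section 2 collects the quantum and classical preliminaries. Theorems \ref{T1} and
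\ref{T2} are proved in Section 3, and Theorem \ref{T3} in Section 4. Section 5
treats two particles. The proof of the classical lemma is in the Appendix.

\section{Sutherland Hamiltonians}

{\bf 1. The quantum system.} We use the following facts from \cite{HO,O}.
Put $\hat p=-i\h\d_x$ and $y_j=e^{-2(\a_j,x)}$, where $\a_j$ are the simple roots.

\begin{enumerate}
\item[(H1)] To the $W$-invariant polynomials $P$ there correspond commuting
operators $\hat I_P$ with $\hat I_P\Psi_\ell=P(\ell)\Psi_\ell$. They are polynomial
in $\hat p$, $\h$ and the functions $\cth(\a,x)$. The difference
$\hat I_P-P(\hat p)$ has order less than $\deg P$ and vanishes at $y=0$.
For $P=|p|^2/2$ we get $\hat h=\h^2H/2$.
\item[(H2)] For $\ell\in C$,
$$
\Psi_\ell(x)=\sum_{w\in W}\gamma_w\,e^{i(w\ell,x)/\h}f_w(y),\qquad
\gamma_w=\frac{{\bf c}(iw\ell/\h)}{|{\bf c}(i\ell/\h)|},
$$
where $|\gamma_w|=1$, and $f_w$ is holomorphic in the unit polydisc with $f_w(0)=1$.
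\item[(H3)] The operator $U$ is unitary.
\item[(H4)] For real $x$ the function $F_\lambda(x)$ is entire in $\lambda$, and
$|F_\lambda(x)|\le|W|^{1/2}\max_w|e^{(w\lambda,x)}|$.
\end{enumerate}
In (H1), $\hat I_P$ is obtained by restricting $P(-i\h T)$ to invariant functions
and conjugating by $\delta$. Here $T$ are the Cherednik operators, which are linear
in $\d_x$ and $g_\a$ jointly. The principal symbols $I_P(x,p)$ Poisson commute.

Choose a homogeneous basis $b_1=1,b_2,\ldots,b_{|W|}$ of the polynomials as a free
module over the invariants. By (H1) and induction on the order, each operator
$(\xi,\hat p)\,b_j(\hat p)$ is a combination of the operators $b_k(\hat p)\hat I_P$,
with left coefficients polynomial in $\h$ and $\cth(\a,x)$. Therefore the vector
$\psi=(b_j(\hat p)\Psi_\ell)_j$ satisfies
\begin{equation}\label{m1}
-i\h\,\d_\xi\psi=A_\xi(x,\ell,\h)\,\psi,\qquad\xi\in\R^n,
\end{equation}
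where $A_\xi$ is polynomial in $\ell$, $\h$ and $\cth(\a,x)$. At $y=0$ the matrix
$A_\xi$ does not depend on $\h$. At $\h=0$ it represents multiplication by
$(\xi,p)$ on the $|W|$-dimensional algebra defined by the equations
\begin{equation}\label{m2}
I_P(x,p)=P(\ell)\quad\text{for all }P.
\end{equation}
So \rf{m2} has at most $|W|$ complex solutions $p$, and the numbers $(\xi,p)$ are
the eigenvalues of $A_\xi(x,\ell,0)$. The vectors $(b_j(p))_j$ are
corresponding eigenvectors.

\smallskip\noindent
{\bf 2. The classical system.} Set
$$
\vartheta(\ell)=\sum_{\a>0}\Big(\frac{\ell_\a}{2}
\log\Big(1+\frac{c_\a^2}{\ell_\a^2}\Big)+c_\a\arctan\frac{\ell_\a}{c_\a}\Big).
$$
Stirling's formula gives, locally uniformly in $\ell\in C$ and with a complete
expansion,
\begin{equation}\label{m3}
\gamma_1=e^{-i\vartheta(\ell)/\h-i\pi N/4}\big(1+O(\h)\big).
\end{equation}

\begin{lemma}\label{cl}
{\rm(i)} The flow of $h$ is complete. Along each trajectory $(\a,x(t))\to+\infty$
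for all $\a>0$. Moreover, $\ell(z)\in C$ and $I_P(z)=P(\ell(z))$.

{\rm(ii)} Each point of $C$ has a neighbourhood $K$ with the following property.
There is a region $\Omega=\{x:(\a_j,x)>M\text{ for all }j\}$ such that for
$(x,\ell)\in\Omega\times K$ the solutions of \rf{m2} are $p_w=\d_xs_w\in wC$,
$w\in W$. Here $s_w(x,\ell)-(w\ell,x)$ is a real analytic function of $(y,\ell)$
vanishing at $y=0$.

{\rm(iii)} The functions \rf{i3} are smooth, $(\ell,q)$ is a diffeomorphism of
$T^*C$ onto $C\times\R^n$, and
\begin{equation}\label{m4}
dS=(p,dx)+(q,d\ell),\qquad\dot q=\ell,\qquad\dot S=|p|^2.
\end{equation}
On the branch $w=1$ one has $S=s_1-\vartheta$.
\end{lemma}
The proof is in the Appendix. For $GL(n)$ the scattering theory goes back to
\cite{Mo,R}.

\smallskip\noindent
{\bf 3. Semiclassical calculus.} We need some standard results
\cite{MF,GS,Z}. A {\it Lagrangian distribution} is locally, modulo $O(\h^\infty)$,
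a finite sum of integrals $\h^{-r/2}\int_{\R^r}e^{i\varphi/\h}a\,d\eta$.
The phases are nondegenerate and parametrize the given Lagrangian manifold.
The amplitudes $a\sim\sum_{j\ge0}\h^ja_j$ have compact support. By a {\it cutoff}
we mean a pseudodifferential operator of order zero with compact microsupport
in $T^*C$, whose kernel has compact support in $C\times C$.

Let $\tilde h=-\h^2\Delta/2+V_0+\h^2V_1$ with real $V_0,V_1\in C_c^\infty(\R^n)$.
\begin{enumerate}
\item[(S1)] The conjugation $A\mapsto e^{-it\tilde h/\h}Ae^{it\tilde h/\h}$ moves
the microsupport of $A$ along the classical flow.
\item[(S2)] The operator $e^{-it\tilde h/\h}$ takes a compactly supported function
$ae^{is/\h}$, possibly depending on parameters, to a Lagrangian distribution on the
transported manifold. The principal half-density is transported by the flow.
Where the projection to the base is nonsingular, the result is a sum of functions
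of the same form. In each of them the phase $s$ is increased by the action of the
trajectory, and each focal point contributes $e^{-i\pi/2}$, with multiplicity.
For negative time the factor is $e^{i\pi/2}$.
\item[(S3)] Let $F$ be a compactly microlocalized Fourier integral operator
associated with a canonical map $\kappa$. Suppose that over the support of $a$
the modulus of its symbol is the Liouville half-density. Then
$F\Op(a)F^*=\Op(a\circ\kappa^{-1})+O(\h)$.
\end{enumerate}

\section{Classical limit}

{\bf 1. Two estimates.} The first proposition is a version of (H2) which is
uniform in the coupling. The second excludes exponential growth.

\begin{proposition}\label{far}
The sets $K$ and $\Omega$ in Lemma \ref{cl} can be chosen so that, uniformly on
$\Omega\times K$ and to all orders in $\h$,
\begin{equation}\label{p1}
\Psi_\ell(x)\sim\sum_{w\in W}\gamma_w\,e^{is_w/\h}\sum_{j\ge0}\h^ja_{w,j}(x,\ell).
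\end{equation}
The coefficients are analytic, and $a_{1,0}=(\det\d_x\d_\ell s_1)^{1/2}$.
\end{proposition}

\begin{proposition}\label{bound}
On every compact subset of $C\times C$, the function $\Psi_\ell(x)$ and each of
its $x$-derivatives are bounded by a power of $\h^{-1}$.
\end{proposition}

\noindent
{\bf 2. Proof of Theorem \ref{T1}.} The assertions are local in $\ell$, so let
$\ell\in K$. Put $E=|\ell|^2/2$.

Fix $z\in T^*C$. By Lemma \ref{cl}(i) there is $t>0$ with $x(t)\in\Omega$ and
$p(t)\in C$. Take $\chi\in C_c^\infty(C)$ equal to 1 near the arc $x([0,t])$, and
take $\tilde h$ as above which coincides with $\hat h$ near the support of $\chi$.
Let $A$ be a cutoff whose microsupport is sufficiently close to $z$.
For $0\le\tau\le t$ we have
$$
\frac{d}{d\tau}Ae^{i\tau(\tilde h-E)/\h}\chi\Psi_\ell
=\frac i\h Ae^{i\tau(\tilde h-E)/\h}[\hat h,\chi]\Psi_\ell=O(\h^\infty).
$$
Indeed, $[\hat h,\chi]\Psi_\ell$ is supported away from the arc and is polynomially
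bounded by Proposition \ref{bound}, so (S1) applies.

Since $p_w\in wC$, the terms of \rf{p1} with $w\ne1$ are microlocally negligible
near $z(t)$. Using (S1) once more, we obtain
\begin{equation}\label{p2}
A\Psi_\ell=Ae^{it(\tilde h-E)/\h}\big(\chi_1\gamma_1a_1e^{is_1/\h}\big)+O(\h^\infty).
\end{equation}
Here $a_1\sim\sum\h^ja_{1,j}$, and $\chi_1\in C_c^\infty(\Omega)$ equals 1 near
$x(t)$. The remainder is uniform in $\ell$. It is also uniform in $x$, because a
cutoff maps $L^2$ to $L^\infty$ with norm $O(\h^{-n/2})$.

By \rf{m3} and Lemma \ref{cl}(iii), near $x(t)$ the function in parentheses in
\rf{p2} has the leading term
$$
\big|\det\d q/\d x\big|^{1/2}\,e^{iS/\h-i\pi N/4},
$$
where $q$ and $S$ are regarded as functions of $(x,\ell)$. It is thus a Lagrangian
distribution on $\Lambda$ whose symbol has modulus $|d\ell\,dq|^{1/2}$.
The flow of $h-|\ell|^2/2$ on $T^*(C\times C)$ preserves $\Lambda$ and acts on it
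by $q\mapsto q+t\ell$. In particular it preserves $d\ell\,dq$. By \rf{m4}, its
action equals the increment of $S$.

Now (S2) proves (a) microlocally near $z$. At a point where $\d\ell/\d p$ is
invertible it gives the corresponding term of \rf{i4}. Indeed, the propagation
in \rf{p2} goes backwards through all $m(z)$ focal points, and
$\det\d q/\d x=\det\d_x\d_\ell S=(\det\d\ell/\d p)^{-1}$.

For large $|p|$ the operator $\hat h-E$ is elliptic, so by Proposition \ref{bound}
this part of the phase space contributes $O(\h^\infty)$. A finite microlocal
partition of unity on the remaining part gives (a) and (b). The number of terms
is bounded by the number of solutions of \rf{m2}.

To prove (c), suppose that \rf{m2} has no real solution at $(x_0,\ell_0)$.
Choose a real $\xi$ such that $(\xi,p)\notin\R$ for all its solutions. Then
$iA_\xi(x_0,\ell_0,0)$ has no purely imaginary eigenvalue. Taking Lyapunov forms
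on its stable and unstable subspaces, we get a Hermitian matrix $Q$ such that
$$
Q(iA_\xi)+(iA_\xi)^*Q\ge1\qquad\text{near }(x_0,\ell_0,0).
$$
For $(x,\ell)$ near $(x_0,\ell_0)$ consider $f=\psi^*Q\psi$ on a short segment
$x+\tau\xi$, $|\tau|\le2\varepsilon$. By \rf{m1},
$$
\h f'\ge|\psi|^2\ge|f|/\|Q\|.
$$
So a positive value of $f$ grows exponentially to the right, and a negative value
grows exponentially in modulus to the left. At the ends of the segment $f$ is
polynomially bounded by Proposition \ref{bound}. Hence $f(\pm\varepsilon)$ are
exponentially small, and so is
$\int_{-\varepsilon}^\varepsilon|\psi|^2d\tau\le\h(f(\varepsilon)-f(-\varepsilon))$.
Since $|\psi'|=O(\h^{-1})|\psi|$, the same holds for $\psi(x)$.\hfill$\Box$

\smallskip\noindent
{\it Proof of Proposition \ref{far}.} Shrink $K$ and choose $\xi\in C$ so that the
numbers $(\xi,w\ell)$ are distinct on $\overline K$. For small $y$ the eigenvalues
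$(\xi,p_w)$ of $A_\xi(x,\ell,0)$ are then real and simple, with eigenvector matrix
$G_0=(b_j(p_w))_{j,w}$.

Fix $k\ge1$ and substitute $\psi=Gv$ in \rf{m1}, where
$G=G_0(1+\h X_1+\ldots+\h^kX_k)$. The off-diagonal terms can be removed order by
order, which requires only division by differences of the eigenvalues. We get
$$
-i\h\,\d_\xi v=\big(D_0+\h D_1+\ldots+\h^kD_k+\h^{k+1}Z\big)v,
\qquad D_0=\diag(\xi,p_w).
$$
The matrices $D_j$ are diagonal, and $X_j$, $D_j$ are analytic in $(y,\ell)$.
At $y=0$ the matrix $A_\xi$ is independent of $\h$, and the vector field
$\d_\xi=-2\sum(\a_j,\xi)y_j\d_{y_j}$ vanishes. Therefore $X_j$, $D_j$ with $j\ge1$,
and $Z$, are $O(|y|)$ uniformly in $\h$.

The system without $Z$ has the solution
$$
Y(x)=\exp\Big(\frac i\h\diag s_w
-i\sum_{j=1}^k\h^{j-1}\int_0^\infty D_j(x+\tau\xi)\,d\tau\Big).
$$
Since the $s_w$ are real, $Y$ and $Y^{-1}$ are uniformly bounded. Thus
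$\tilde v=Y^{-1}v$ satisfies $\d_\xi\tilde v=O(\h^k|y|)\,\tilde v$.
For each fixed $\h$, (H2) shows that $\tilde v(x+\tau\xi)\to(\gamma_w)_w$ as
$\tau\to+\infty$. The function $|y|$ is integrable along this ray, so Gronwall's
inequality gives $\tilde v(x)=(\gamma_w)_w+O(\h^k)$. The first component of
$\psi=GY\tilde v$ yields \rf{p1}, with $a_{w,0}=1$ at $y=0$.

It remains to identify $a_{1,0}$. Test the equation $(\hat h-E)\Psi_\ell=0$
against $\phi e^{-is_1/\h}$ with $\phi\in C_c^\infty(\Omega)$. The terms with
$w\ne1$ are negligible by nonstationary phase, and we obtain
$\operatorname{div}(a_{1,0}^2\,\d_xs_1)=0$. This says that the measure
$a_{1,0}^2\,dx$ is invariant under the flow on the branch $w=1$. The measure
$dq=\det(\d_x\d_\ell s_1)\,dx$ is invariant as well. Their ratio tends to 1 along
each trajectory, hence equals 1.\hfill$\Box$

\smallskip\noindent
{\it Proof of Proposition \ref{bound}.} Let $\chi\in C_c^\infty(C)$. Apply (H3) to
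the functions $\chi(x)e^{i(\zeta,x)}$ and integrate over $\zeta$ with the weight
$(1+|\zeta|^2)^{-n}$. This gives
$$
\int_C\|\chi\Psi_\ell\|^2_{H^{-n}}\,d\ell=O(1).
$$
In the equation $H\Psi_\ell=\h^{-2}|\ell|^2\Psi_\ell$, the zero order coefficient
and its derivatives are locally $O(\h^{-2})$. Finitely many applications of the
interior estimate for $\Delta$ now show that
\begin{equation}\label{p3}
\int_{K'}|\Psi_\ell(x)|^2d\ell=O(\h^{-M})
\end{equation}
for some $M$, for each compact $K'\subset C$ and locally uniformly in $x$.

To remove the integration, consider
$\tilde\Psi=\delta F_{i\ell/\h}/{\bf c}(i\ell/\h)$. It has the same modulus as
$\Psi$ for real $\ell$, and it is holomorphic in a fixed complex neighbourhood of
$K'$. By Stirling's formula, both $\Gamma(i\ell_\a/\h+g_\a)/\Gamma(i\ell_\a/\h)$
and $\Gamma(\rho_\a+g_\a)/\Gamma(\rho_\a)$ have modulus
$\h^{-c_\a/\h}e^{O(1/\h)}$ there. Together with (H4) this gives
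$|\tilde\Psi|\le e^{O(1/\h)}$.

Consequently, on a small fixed real cube, $\tilde\Psi$ differs by at most 1 from
its Taylor polynomial in $\ell$ of some degree $d=O(1/\h)$. The supremum of such a
polynomial on the cube is at most $O(d^n)$ times its $L^2$ norm, by expansion in
Legendre polynomials. So \rf{p3} implies a pointwise polynomial bound.
The $x$-derivatives are again controlled by the interior estimate.\hfill$\Box$

\smallskip\noindent
{\bf 3. Proof of Theorem \ref{T2}.} Take a cutoff $A$ which equals 1 microlocally
near the support of $a$. Let $K'\subset C$ be the image of its microsupport under
$z\mapsto\ell(z)$. Take $\phi\in C_c^\infty(C)$ equal to 1 near $K'$, and put
$U'=(1-\phi(\ell))U$. Theorem \ref{T1} gives no information for $\ell$ near the
walls or at infinity, so we first show separately that
\begin{equation}\label{p4}
\|U'A\|=O(\h^\infty).
\end{equation}
There is a real invariant polynomial $P$ with $|P|<1/3$ on $K'$ and $P\ge1$ on the
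support of $1-\phi$. For instance, take $P=P_0^2+(|\ell|/r)^{2k}$ with large $r$
and $k$. Here $P_0$ is an invariant polynomial which approximates, for
$|\ell|\le r$, a continuous invariant function equal to 0 on $K'$ and to 2 on that
support.

Let $\hat I_P^\dagger$ be the formal adjoint of $\hat I_P$. By (H1),
$U\hat I_P^\dagger=P(\ell)U$ on $C_c^\infty(C)$. Let $B$ be any cutoff with
microsupport in $\{|I_P|<1/3\}$. The symbol calculus gives
$\hat I_P^\dagger B=BB_0+\h B_1+O(\h^\infty)$, where $\|B_0\|\le1/2$ and $B_1$ is
a cutoff of the same kind as $B$. Hence
$$
\|U'B\|\le\|U'\hat I_P^\dagger B\|
\le\tfrac12\|U'B\|+\h\|U'B_1\|+O(\h^\infty).
$$
By (H3), $U'$ is uniformly bounded. Iterating the inequality gives \rf{p4}.

Thus $U\Op(a)U^{-1}=F\Op(a)F^*+O(\h^\infty)$, where $F=\phi UA$.
By Theorem \ref{T1}(a), $F$ is a Fourier integral operator associated with
$\kappa$ which satisfies the assumption of (S3).\hfill$\Box$

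\section{Ruijsenaars duality}

{\bf 1. Proof of Theorem \ref{T3}(a).} The equations of motion have the Lax form
$\dot L=[B,L]$, cf.\ \cite{Mo}, with the anti-Hermitian matrix
$$
B_{jk}=\frac{i\ch x_{jk}}{\sh^2x_{jk}}\quad(j\ne k),\qquad
B_{jj}=-\sum_{k\ne j}\frac{i}{\sh^2x_{jk}}.
$$
As $t\to+\infty$ we have $L\to\diag\ell$. So $\ell$ is the spectrum of $L$, and
first order perturbation theory gives the first formula in \rf{i5}.
Using $e^{x_k}=e^{x_j}(\ch x_{jk}-\sh x_{jk})$, one checks that
\begin{equation}\label{r1}
\dot e=(B+L)e,\qquad[L,X]=2i(X-ee^*),\qquad X=\diag(e^{2x_j}).
\end{equation}

We find $q$ by the Cauchy determinant argument of \cite{R}. Put $v_j=u_j^*e$.
By the second relation in \rf{r1}, $u_j^*Xu_k=2iv_j\bar v_k/(2i-\ell_{jk})$.
The sum of the principal minors of order $r$ is therefore
\begin{equation}\label{r2}
\sum_{|I|=r}\prod_{j\in I}e^{2x_j}
=\sum_{|I|=r}\prod_{j\in I}|v_j|^2
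\prod_{j,k\in I,\ j<k}\Big(1+\frac4{\ell_{jk}^2}\Big)^{-1}.
\end{equation}
By the first relation, $|v_j(t)|=|v_j|e^{\ell_jt}$. As $t\to+\infty$, the term
$I=\{1,\ldots,r\}$ dominates each side of \rf{r2}. Hence
$$
\lim e^{2(x_j(t)-t\ell_j)}=|v_j|^2\prod_{k<j}(1+4/\ell_{jk}^2)^{-1}.
$$
Substitution in \rf{i3} gives the second formula in \rf{i5}.

Next, let $D=\det(e,Le,\ldots,L^{n-1}e)$. All its columns satisfy the same equation
as $e$, so $\dot D=\tr(B+L)\,D$. Since $\tr B=-2iV$, this means
\begin{equation}\label{r3}
\frac{d}{dt}\Big(De^{-\sum x_j}\Big)=-2iV\,De^{-\sum x_j}.
\end{equation}
We compute the limit of $De^{-\sum x_j}$. The matrix $X^{-1/2}LX^{1/2}$ tends to
the lower triangular matrix $L'$ with diagonal $\ell$ and with all entries below
the diagonal equal to $-2i$. For ${\bf1}=(1,\ldots,1)^t$, forward substitution gives
$$
\big((\zeta-L')^{-1}{\bf1}\big)_j
=\frac1{\zeta-\ell_j}\prod_{k<j}\frac{\zeta-\ell_k-2i}{\zeta-\ell_k}.
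$$
So the matrix with columns $L'^a{\bf1}$, $0\le a<n$, is the triangular matrix of
residues of these functions times a Vandermonde matrix. Therefore
$$
\lim_{t\to+\infty}i^NDe^{-\sum x_j}=i^N\prod_{j<k}(\ell_k-\ell_j-2i)
=\prod_{j<k}(2-i\ell_{jk}).
$$
By \rf{r3}, $D\ne0$ and
$\arg(i^ND)=2\int_0^\infty V\,dt-\sum_{j<k}\arctan(\ell_{jk}/2)$.
In view of \rf{i3}, this is \rf{i6}.\hfill$\Box$

\smallskip
In terms of $q$, the relation \rf{r2} reads
\begin{equation}\label{r4}
\sum_{|I|=r}\prod_{j\in I}e^{2x_j}
=\sum_{|I|=r}\prod_{j\in I}e^{2q_j}
\prod_{j\in I,\ k\notin I}\Big(1+\frac4{\ell_{jk}^2}\Big)^{1/2}.
\end{equation}
On the right stand the classical rational Ruijsenaars Hamiltonians. The shift
$\lambda_j\mapsto\lambda_j+2$ of $\lambda=i\ell/\h$ multiplies $e^{iS/\h}$ by
$e^{2q_j}$, to leading order. Thus \rf{r4} is the Hamilton--Jacobi form of the dual
difference equations of \cite{KK2}.

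\smallskip\noindent
{\bf 2. Proof of Theorem \ref{T3}(b).} At $z_0=(x_0,0)$ the matrix $L$ is purely
imaginary, so $\bar u_j$ is proportional to $u_{n+1-j}$. By \rf{i5}, the rows $j$
and $n+1-j$ of $\d\ell/\d p$ coincide. Hence this matrix has corank
$r\ge\lfloor n/2\rfloor$.

Choose orthogonal coordinates $(x',x'')$ centred at $x_0$, with $x''\in\R^r$ along
its kernel. Near $z_0$ the level set of $\ell(z)$ is parametrized by a phase
$(x'',\eta)-G(x',\eta)$, where $G(0,\eta)=G(0,0)+O(|\eta|^3)$. For a suitable
cutoff $A$, formula \rf{p2} gives
$$
(A\Psi_\ell)(0,x'')=\h^{-r/2}\int_{\R^r}
e^{i((x'',\eta)-G(0,\eta))/\h}a(\eta,\h)\,d\eta+O(\h^\infty),\qquad a(0,0)\ne0.
$$
Integrate this against $\h^{-2r/3}f(\h^{-2/3}x'')$, where $f\ne0$ is a Schwartz
function whose Fourier transform is nonnegative and supported in a small ball.
This restricts $\eta$ to the ball rescaled by $\h^{1/3}$, on which $G/\h$ varies
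by less than 1. The result therefore has modulus at least $b\,\h^{-r/2+r/3}$.
The test functions are bounded in $L^1$, and $A$ is uniformly bounded on
$L^\infty$. Since $A$ may be chosen with kernel supported in $B\times B$, the
claim follows.\hfill$\Box$

\section{Example: two particles}

Let $r=x_1-x_2$, $u=(\ell_1-\ell_2)/2$ and $k=(p_1-p_2)/2$. Then
$u^2=k^2+\sh^{-2}r$ and $\det\d\ell/\d p=k/u$. The caustic is $u\sh r=1$, and the
wave function is exponentially small for $u\sh r<1$.

For $u\sh r>1$ there are two branches $\pm k$, $k>0$, with $m=0$ and $m=1$.
By \rf{r4}, on them $q_1-q_2=\pm\sigma$, where $\sigma>0$ and
$\ch r=(1+u^{-2})^{1/2}\ch\sigma$. The argument in \rf{i6} is that of
$\cth r\mp ik$. Thus
$$
\Psi_\ell(x)=2e^{i(\ell_1+\ell_2)(x_1+x_2)/2\h}\sqrt{\frac uk}\,
\cos\Big(\frac{u\sigma-\arctan(k/\cth r)}{\h}-\frac\pi4\Big)+O(\h).
$$
When $r\to0$ with $ur=\sec\beta$ fixed, the numerator of the phase tends to
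$\tan\beta-\beta$. This is the phase in Debye's formula for the Bessel function
of order $g-\frac12$.

\appendix
\section{Proof of Lemma \ref{cl}}

(i) Conservation of energy bounds $p$ and keeps $x$ away from the walls, so the
flow is complete. We have
$$
\dot p=\sum_{\a>0}f_\a\,\a,\qquad
f_\a=(\a,\a)c_\a^2\frac{\ch(\a,x)}{\sh^3(\a,x)}>0.
$$
For $\xi\in C$ the function $(\xi,p)$ is increasing and bounded. Hence every
$f_\a$ is integrable in time, and $p(t)$ has a limit $\ell$. The functions
$(\a,x(t))$ are Lipschitz, so this integrability forces them to tend to $+\infty$.
In particular $\ell\in\overline C$.

Suppose that the set $R_0$ of roots orthogonal to $\ell$ is not empty. Let $p'$
be the projection of $p$ to its span, and let $V'$ be the part of $V$ which
involves $R_0$. The partial energy $E'=|p'|^2/2+V'$ tends to zero, and
$$
\dot E'=\sum_{\a>0,\ \a\notin R_0}f_\a\,(\a,p')=O(e^{-\varepsilon t})
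$$
for some $\varepsilon>0$. Thus $V'\le E'=O(e^{-\varepsilon t})$. It follows that
$(\a,x(t))$ grows at least linearly for positive $\a\in R_0$, which contradicts
$(\a,\ell)=0$. So $\ell\in C$. Since $I_P$ is conserved and $y(t)\to0$, we get
$I_P(z)=P(\ell)$.

(ii) At $y=0$ the system \rf{m2} has the $|W|$ simple solutions $w\ell$.
By the implicit function theorem they continue to analytic solutions
$p_w(y,\ell)$. These are real because, by (i), $I_P$ is real for real $P$.
Their graphs are Lagrangian because the $I_P$ Poisson commute. For $\xi\in C$,
a primitive with the required properties is
$$
s_w=(w\ell,x)-\int_0^\infty\big(p_w(x+\tau\xi)-w\ell,\xi\big)\,d\tau.
$$

(iii) The branch $w=1$ is invariant under the forward flow, since on it
$\dot x\in C$. By (i) and (ii), every trajectory with $\ell\in K$ eventually
enters it. On this branch $\dot s_1=|p|^2$. Differentiating
$h(x,\d_xs_1)=|\ell|^2/2$ in $\ell$ gives $\frac d{dt}\d_\ell s_1=\ell$.
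Since $|p|^2=|\ell|^2-2V$, passage to the limit $t\to+\infty$ yields
$$
\d_\ell s_1=\lim\big(x(t)-t\ell\big),\qquad
s_1=(\ell,\d_\ell s_1)+2\int_0^\infty V\,dt.
$$
The sum subtracted in the definition of $q$ is $\d_\ell\vartheta$. Hence on the
branch $S=s_1-\vartheta$ and $q=\d_\ell S$, which is the first relation in \rf{m4}.

The other two relations follow from \rf{i3}. They show that $q$ and $S$ are smooth
everywhere, and that the form $(p,dx)+(q,d\ell)-dS$ is invariant under the flow.
This form vanishes on the branch, so it vanishes identically.

Finally, fix $\ell$ and take $M$ large. On the convex set $\Omega$ the map
$x\mapsto q$ is $C^1$-close to a translation. It is therefore injective, and for
any $q_0\in\R^n$ its image contains $q_0+t\ell$ for all large $t$. The flow
translates $q$ by $t\ell$, so $q$ maps the whole level set of $\ell$ bijectively
onto $\R^n$. By \rf{m4}, the map $(\ell,-q)$ is canonical, hence a local
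diffeomorphism.\hfill$\Box$

\end{document}
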